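\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{HoleThm}{Hole Theorem}
\newtheorem*{ComplexityThm}{Complexity Theorem}
\newtheorem*{CountingThm}{Counting Theorem}
\newtheorem*{HalfThm}{Half-Factoriality Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\PiTwo}{\Pi_2^{p}}
\newcommand{\SigmaTwo}{\Sigma_2^{p}}
\newcommand{\ScoNP}{\#{\cdot}\mathsf{coNP}}
\newcommand{\HILBERT}{\#\mathsf{HILBERT}}
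\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ord}{ord}

\title{On the Complexity of Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the computational complexity of the integer decomposition property (IDP) of lattice polytopes.

Deciding whether a lattice polytope is IDP, normal, or very ample is $\PiTwo$-complete. All three problems stay complete for reflexive simplices whose coordinates are bounded by the dimension, and the first two stay complete for very ample simplices.

We also prove that counting the Hilbert basis of a homogeneous linear Diophantine system is $\ScoNP$-complete, closing a gap left by Hermann, Juban and Kolaitis, and that recognising half-factorial subsets of finite abelian groups is $\PiTwo$-complete.

The lower bounds come from a single construction, which translates a bin packing problem for the words of a binary code into a lattice simplex.
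\end{abstract}

\maketitle

\section{Introduction}

The integer decomposition property (IDP) of a lattice polytope $P$ asks for a positive answer to the following question:
\begin{quote}
Is every lattice point of a dilate $rP$ the sum of $r$ lattice points of $P$?
\end{quote}
The points for which the answer is negative are the \emph{holes} of $P$. They obstruct integer rounding in optimisation, normality of semigroup rings, and projective normality of toric varieties (see \cite{BT,BG}). Recognising IDP polytopes is difficult even within special families, and much effort has gone into simplices. There are arithmetic criteria for certain reflexive simplices \cite{BDS} and for simplices whose Hermite normal form has one nontrivial row \cite{BCJ,LTTZ}, as well as attempts to predict the property by machine learning \cite{Dav}. The test in \cite{LTTZ} takes time polynomial in the normalised volume, which may be exponential in the size of the input.

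The complexity-theoretic results obtained so far concern the first level of the polynomial hierarchy. It is $\coNP$-complete to decide whether a given vector belongs to the Hilbert basis of a cone \cite{Seb,DHJ}. Pap proved that it is $\coNP$-complete to decide whether a given list of vectors generates all lattice points of its cone \cite{Pap}. Recently, Qu and Lee showed that IDP is $\coNP$-complete for $0/1$-polytopes given by their vertices \cite[Section 7]{QL}. In the last two results, all admissible summands are listed in the input. A general polytope, even a simplex, can contain exponentially many lattice points, and the evident upper bound is then only $\PiTwo$. We know of no earlier lower bound beyond $\coNP$, and of none for the IDP of simplices.

We show that the evident upper bound is the truth, already for reflexive simplices. Unless the polynomial hierarchy collapses, there is therefore no general system of short, efficiently checkable certificates either for IDP or for its failure. Under the same assumption, IDP cannot be decided in polynomial time even with an oracle for integer programming.

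Our tool is the classical passage from a binary code to the lattice of integer vectors that reduce to its words (Construction A, see \cite{CS}). Codes have been used to build lattice simplices before \cite{BH}, and decoding problems are a familiar source of hardness \cite{BMT,McL}. For the simplices considered here, decomposing a lattice point amounts to packing a codeword into bins, where the contents of each bin must again be a codeword.

The main difficulty is that IDP quantifies over \emph{all} lattice points, whereas a reduction has use for only a few of them. We arrange that one spare unit of capacity makes the relevant packing problem trivial. The few words that leave no spare capacity then represent the universal variables of a quantified formula, and their subwords represent the existential ones.

\subsection{Main Results}

Polytopes are given by the coordinates of their vertices. For a Boolean formula $\psi(u,y)$ in two groups of variables, we call an assignment of $u$ \emph{bad} if no assignment of $y$ makes $\psi$ true.

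In Section \ref{sec:background}, we define holes and fix complexity-theoretic notation. In Section \ref{sec:codes}, we build a code whose unpackable words correspond to the bad assignments of $\psi$.

In Section \ref{sec:polytopes}, we turn this code into a simplex all of whose holes are known:

\begin{HoleThm}
From $\psi$ one can compute in polynomial time a lattice simplex $P\subset\RR^d$, with vertex coordinates of absolute value at most $d$, whose holes are in bijection with the bad assignments of $\psi$. Every hole of $P$ has degree two.
\end{HoleThm}

Adding one more vertex makes the simplex reflexive. This leads to our main result:

\begin{ComplexityThm}
Deciding whether a lattice polytope is IDP, whether it is normal, and whether it is very ample are $\PiTwo$-complete problems. All three remain $\PiTwo$-hard for reflexive simplices, and the first two remain $\PiTwo$-hard for very ample simplices. In both cases, the vertex coordinates may be assumed to be bounded in absolute value by the dimension.
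\end{ComplexityThm}

The \emph{Hilbert basis} of a system $Ax=0$ with integer coefficients is the set of its componentwise minimal nonzero solutions in nonnegative integers. Hermann, Juban and Kolaitis \cite{HJK} showed that the problem $\HILBERT$ of counting these solutions is $\#\mathsf{P}$-hard and lies in $\ScoNP$. We match their upper bound, using the reductions introduced in \cite{DHK}:

\begin{CountingThm}
The problem $\HILBERT$ is $\ScoNP$-complete under subtractive reductions, even if the coefficients are written in unary.
\end{CountingThm}

Finally, a subset $G_0$ of a finite abelian group is \emph{half-factorial} if, for each zero-sum sequence over $G_0$, all factorisations into minimal zero-sum sequences have the same number of factors. These sets govern the uniqueness of factorisation lengths in Dedekind domains and Krull monoids with finite class group (see \cite{GH}).

\begin{HalfThm}
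Deciding whether a given subset of a finite abelian group is half-factorial is $\PiTwo$-complete. Hardness holds for the groups $(\ZZ/2)^r\oplus\ZZ/e$ with $r$ and $e$ written in unary.
\end{HalfThm}

The routine proofs of membership in $\PiTwo$ are given in the Appendix.

\section{Background}\label{sec:background}

We write $\NN=\{0,1,2,\dots\}$ and $[n]=\{1,\dots,n\}$.

\subsection{Definition of Holes}

Let $\Lambda$ be a lattice with a surjective homomorphism $\deg\colon\Lambda\to\ZZ$. Let $P$ be a polytope with vertices in $\Lambda$ whose affine hull is the hyperplane $\deg=1$. A full-dimensional lattice polytope in $\RR^d$ is put in this form by placing it at height one in $\ZZ^{d}\times\ZZ$. Set
$$M(P)=\cone(P)\cap\Lambda .$$
An \emph{atom} of this monoid is a nonzero element that is not the sum of two nonzero elements.

\begin{definition}
A \emph{hole} of $P$ is an element of $M(P)$ that is not a sum of elements of $M(P)$ of degree one. The empty sum is allowed. The polytope $P$ is
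\begin{itemize}
\item \emph{IDP} if it has no holes;
\item \emph{very ample} if it has finitely many holes;
\item \emph{normal} if no hole lies in the group generated by $P\cap\Lambda$;
\item \emph{reflexive} if there is a point $o\in P\cap\Lambda$ such that each facet of $\cone(P)$ is cut out by an integral linear form that is nonnegative on $P$ and equals $1$ at $o$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:span}
If $P$ is very ample, then $P\cap\Lambda$ generates $\Lambda$. In particular, $P$ is then normal if and only if it is IDP.
\end{lemma}

\begin{proof}
The sum $y$ of the vertices is interior to $\cone(P)$. Given $x\in\Lambda$, choose $r$ so large that $ry$ and $ry+x$ lie in $M(P)$ and have larger degree than every hole. Both are sums of elements of $P\cap\Lambda$, and their difference is $x$.
\end{proof}

\subsection{Complexity-theoretic Notation}

A decision problem lies in $\PiTwo$ if its positive instances $I$ are described by a condition $\forall a\,\exists b\,R(I,a,b)$, where $a,b$ have polynomial length and $R$ can be evaluated in polynomial time. The complements of such problems form the class $\SigmaTwo$. All our reductions start from the following problem.

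\begin{problem}\label{prob:qsat}
Given a Boolean formula $\psi(u,y)$ with $u=(u_1,\dots,u_h)$ and $h\geq1$. Is it true that no $u\in\{0,1\}^h$ is bad?
\end{problem}

This problem is $\PiTwo$-complete \cite{Sto,Wra}.

A counting problem $\#B$ assigns to an instance $I$ the size of a set $B(I)$ of strings of polynomial length. It lies in $\ScoNP$ if membership in $B(I)$ is a $\coNP$ predicate.

\begin{definition}[\cite{DHK}]
A \emph{strong subtractive reduction} from $\#A$ to $\#B$ is a pair of polynomial time maps $F_0,F_1$ with
$$B(F_0(I))\subseteq B(F_1(I))\quad\text{and}\quad |A(I)|=|B(F_1(I))|-|B(F_0(I))|$$
for all $I$. A \emph{subtractive reduction} is a finite chain of strong ones.
\end{definition}

Both $\#\mathsf{P}$ and $\ScoNP$ are closed under subtractive reductions, and counting the bad assignments of a formula is $\ScoNP$-complete under them \cite{DHK}.

\section{Codes}\label{sec:codes}

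This section is purely combinatorial. We first state what we need from a code and then construct one.

\subsection{Packing Theorem}

\begin{definition}
A \emph{weighted code} is a linear subspace $C\subseteq\FF_2^J$ together with a positive integer weight for each coordinate $j\in J$. We identify the words of $C$ with their supports, and write $\omega(c)$ for the total weight of the coordinates in $c$. A \emph{subword} of $c$ is a word of $C$ contained in $c$.

Given a capacity $k$, we say that $c$ \emph{packs into $r$ bins} if it is the disjoint union of $r$ words, possibly empty, each of weight at most $k$.
\end{definition}

By linearity, removing a subword from a word leaves a word. At least $\lceil\omega(c)/k\rceil$ bins are always needed. We show that this bound can be made exact outside a prescribed family of words.

\begin{theorem}[Packing]\label{thm:packing}
From $\psi$ one can compute in polynomial time a generator matrix and the weights of a weighted code $C$, two coordinates $\beta_1,\beta_2$, and a capacity $k$ bounded by a polynomial in the size of $\psi$, with the following properties.
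\begin{enumerate}
\item[(a)] The all-ones vector is a word of weight $3k$. No word has weight $1$. The weights of $\beta_1$ and $\beta_2$ exceed $k/2$.
\item[(b)] There are pairwise distinct words $c_u$, indexed by the bad assignments $u$, which have weight $2k$, contain $\beta_1$ and $\beta_2$, and pack into three bins but not into two.
\item[(c)] Every other word $c$ packs into $\lceil\omega(c)/k\rceil$ bins.
\end{enumerate}
\end{theorem}

\subsection{Proof of Packing Theorem}

The proof has four steps.

\textbf{Step (1):} We replace assignments of $u$ by sets of available switches, so that enlarging the set can only help the existential variables.

\textbf{Step (2):} We build a code $D$ in which light subwords of odd weight are satisfying assignments.

\textbf{Step (3):} We determine which words of $D$ can be split among containers of three given capacities.

\textbf{Step (4):} We add three large coordinates, which leave exactly these capacities free in their bins.

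\subsubsection*{Step (1)}

Introduce variables $v_1,\dots,v_{2h}$, called \emph{switches}, and consider the formula
$$\bigvee_{i=1}^h(v_i\wedge v_{h+i})\ \ \vee\ \ \Big(\bigwedge_{i=1}^h(v_i\vee v_{h+i})\ \wedge\ \psi(v_1,\dots,v_h,y)\Big).$$
By introducing a variable for each subformula, we obtain in polynomial time a conjunction $\Phi(v_1,\dots,v_n)$ of $m$ clauses with the following property. An assignment of the switches extends to a satisfying assignment of $\Phi$ exactly when it extends to one of the displayed formula. We may assume that each clause has exactly three literals, with repetitions allowed.

Call a set $S\subseteq[2h]$ \emph{good} if $\Phi$ has a satisfying assignment in which the index of every true switch belongs to $S$. For $u\in\{0,1\}^h$, put
$$S_u=\{i: u_i=1\}\cup\{h+i:u_i=0\}.$$

\begin{lemma}\label{lem:switch}
A set $S\subseteq[2h]$ with $|S|\geq h$ fails to be good if and only if $S=S_u$ for a bad assignment $u$.
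\end{lemma}

\begin{proof}
If $S$ contains a pair $\{i,h+i\}$, we make these two switches true and all others false, so $S$ is good. Otherwise $|S|=h$ and $S=S_u$ for a unique $u$. An assignment whose true switches lie in $S_u$ violates the first disjunct. It satisfies the second exactly when all switches in $S_u$ are true and $\psi(u,y)$ holds.
\end{proof}

\subsubsection*{Step (2)}

We use the standard encoding of a clause by seven parity checks. Work with linear forms over $\FF_2$ in the variables $z,v_1,\dots,v_n$. Represent the literal $v_i$ by the form $v_i$, and its negation by $z+v_i$. The \emph{test forms} are the following $L=2n+7m$ forms, listed with multiplicity:
\begin{itemize}
\item the forms $v_i$ and $z+v_i$ for each $i\in[n]$;
\item for each clause with literals $l_1,l_2,l_3$, the seven forms $z+\sum_{j\in A}l_j$ with $\emptyset\neq A\subseteq\{1,2,3\}$.
\end{itemize}
Suppose that $z=1$. Then exactly $n$ forms of the first kind are nonzero. A satisfied clause has $(l_1,l_2,l_3)\neq0$, so four of its seven sums $\sum_{j\in A}l_j$ equal $1$ and three of its forms are nonzero. For a violated clause, all seven forms are nonzero. Hence:
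\begin{equation}\label{eq:tests}
\text{if $z=1$, at least $n+3m$ test forms are nonzero, with equality iff $\Phi(v)$ holds.}
\end{equation}

Set
$$Q=8h+2,\qquad t=Q(n+3m)+4h+1 .$$
Then $Q$ is even, $t$ is odd, and $4h<t<Q(n+3m+1)\leq QL$.

The code $D$ has one word for each choice of bits $\varepsilon$, $z$, $v_1,\dots,v_n$, $s_1,\dots,s_{2h}$, $f_1,\dots,f_t$. Its coordinates are listed in the following table.
\begin{center}
\begin{tabular}{l|l|c|c}
coordinates & value & number & weight of each\\ \hline
test & $\varepsilon+\ell(z,v)$, for $\ell$ a test form & $L$ & $Q$\\
guard & $\varepsilon$ & $1$ & $QL$\\
parity & $\varepsilon+z$ & $1$ & $1$\\
switch & $s_i$ and $s_i+v_i$, for $i\in[2h]$ & $4h$ & $2$\\
filler & $f_j$, for $j\in[t]$ & $t$ & $2$
\end{tabular}
\end{center}
The coordinates in the first three rows form the \emph{core}. The full core is a word, obtained by taking $\varepsilon=1$ and all other bits zero. Its weight is $K=2QL+1$.

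The two switch coordinates with index $i$ form a word $\sigma_i$ of weight $4$, and each filler is a word of weight $2$. We call these the \emph{small} words. Together with the full core they partition the coordinates. Hence the all-ones vector belongs to $D$, and its weight is
$$W=K+8h+2t .$$

\begin{lemma}\label{lem:witness}
Let $w$ be the union of the full core, the words $\sigma_i$ for $i\in S$, and any set of fillers. Then $w$ has a subword of odd weight at most $t$ if and only if $S$ is good. In that case, the subword can be chosen without fillers.
\end{lemma}

\begin{proof}
Let $v$ be a satisfying assignment whose true switches lie in $S$. Take $z=1$ and $\varepsilon=0$, and let all $s_i$ and $f_j$ vanish. The resulting word is contained in $w$. By \eqref{eq:tests}, its weight is $Q(n+3m)+1$ plus twice the number of true switches. This is odd and at most $t$.

Conversely, consider a subword of odd weight at most $t$. It omits the guard because $QL>t$, so $\varepsilon=0$. The parity coordinate is the only one of odd weight, so $z=1$. Since $Q(n+3m+1)>t$, at most $n+3m$ test forms are nonzero, and $v$ satisfies $\Phi$ by \eqref{eq:tests}. For $i\in[2h]\setminus S$, both $s_i$ and $s_i+v_i$ vanish, so $v_i=0$. Thus $S$ is good.
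\end{proof}

\subsubsection*{Step (3)}

For $u\in\{0,1\}^h$, let $d_u$ be the union of the full core, the words $\sigma_i$ for $i\in S_u$, and all $t$ fillers. These words are pairwise distinct and have the common weight
$$g=K+4h+2t .$$
Define three capacities, whose sum is $W$:
$$t_1=t,\qquad t_2=g-t,\qquad t_3=4h .$$
For a nonempty set $I\subseteq\{1,2,3\}$, an \emph{$I$-splitting} of $w\in D$ is a partition of $w$ into words $w_i$, for $i\in I$, with $\omega(w_i)\leq t_i$.

\begin{lemma}[Splitting]\label{lem:split}
Let $w\in D$ and $\emptyset\neq I\subseteq\{1,2,3\}$ satisfy $\omega(w)\leq\sum_{i\in I}t_i$. Then $w$ has no $I$-splitting if and only if $I=\{1,2\}$ and $w=d_u$ for a bad assignment $u$.
\end{lemma}

\begin{proof}
There is nothing to prove if $|I|=1$.

\textbf{Case (1):} $I=\{1,2\}$. Let $\delta=g-\omega(w)\geq0$ be the spare capacity. A splitting is the same as a subword $w_1$ with
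\begin{equation}\label{eq:window}
t-\delta\leq\omega(w_1)\leq t .
\end{equation}
Let $F$ be the number of fillers in $w$. All other coordinates of $D$ weigh $K+8h$ together, so
\begin{equation}\label{eq:fillers}
2F\geq g-\delta-K-8h=2t-4h-\delta\geq t-\delta .
\end{equation}
If $\delta\geq1$, let $w_1$ consist of $\min\{F,(t-1)/2\}$ fillers of $w$. Its weight is $2F$ or $t-1$, whichever is smaller, and \eqref{eq:window} holds.

Now suppose that $\delta=0$. The core coordinates of $w$ weigh at least $g-8h-2t=K-4h$. As $Q>4h$, the word $w$ contains the guard and all test coordinates. The guard gives $\varepsilon=1$, and the test forms $v_i$ and $z+v_i$ then give $v=0$ and $z=0$. So $w$ is the union of the full core, the words $\sigma_i$ for $i$ in some set $S$, and $F$ fillers. Comparing weights, we find
$$4|S|+2F=4h+2t .$$
Since $F\leq t$, it follows that $|S|\geq h$, and that $F=t$ if $|S|=h$.

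If $S$ is good, Lemma \ref{lem:witness} provides a subword without fillers whose weight is odd and at most $t$. By \eqref{eq:fillers}, there are enough fillers to raise this weight to exactly $t$, so \eqref{eq:window} can be met. If $S$ is not good, Lemma \ref{lem:witness} shows that no subword has weight $t$, and \eqref{eq:window} cannot be met. By Lemma \ref{lem:switch}, the latter happens exactly when $w=d_u$ with $u$ bad.

For the remaining cases, let $w^\circ$ be the word left after removing all small subwords from $w$. It contains no filler and at most one of the two coordinates of each $\sigma_i$. Writing $\kappa$ for the weight of the core coordinates of $w$, we therefore have
\begin{equation}\label{eq:rest}
\omega(w^\circ)\leq\kappa+4h .
\end{equation}
If the small subwords of $w$ weigh at least $4h$ together, some of them weigh exactly $4h$: take up to $h$ of the $\sigma_i$, and complete with fillers. We let $w_3$ be their union. Otherwise, we let $w_3$ be the union of all small subwords. In either case $\omega(w_3)\leq t_3$, and the remainder $w'=w\setminus w_3$ satisfies
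\begin{equation}\label{eq:alternative}
\omega(w')=\omega(w)-t_3\qquad\text{or}\qquad w'=w^\circ .
\end{equation}

\textbf{Case (2):} $I=\{i,3\}$ with $i\in\{1,2\}$. By \eqref{eq:alternative}, it suffices to check that $\omega(w^\circ)\leq t_i$. For $i=2$, this follows from \eqref{eq:rest} and $K+4h\leq t_2$. For $i=1$, we have
$$\kappa\leq\omega(w)\leq t+4h<Q(n+3m+1).$$
Since $\kappa$ is congruent to $0$ or $1$ modulo $Q$, we get $\kappa\leq Q(n+3m)+1$. Now \eqref{eq:rest} gives $\omega(w^\circ)\leq t$.

\textbf{Case (3):} $I=\{1,2,3\}$. If $\omega(w)<W=g+t_3$, then \eqref{eq:rest} and \eqref{eq:alternative} give $\omega(w')<g$, and Case (1) splits $w'$. If $\omega(w)=W$, then $w$ is the all-ones word. In this case we choose $w_3$ to consist of $2h$ fillers instead. The remainder has weight $g$ and contains every $\sigma_i$, so it is none of the words $d_u$. Again Case (1) splits it.
\end{proof}

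\subsubsection*{Step (4)}

Set $k=2W$, which is polynomially bounded. Let $C=D\oplus\FF_2^3$, where the three new coordinates $\beta_1,\beta_2,\beta_3$ have weights
$$\omega(\beta_i)=k-t_i>k/2 .$$
The all-ones vector is a word of weight $W+3k-(t_1+t_2+t_3)=3k$. A word of weight $1$ would consist of the parity coordinate alone. This is impossible, because the vanishing of the guard and of all test coordinates forces $\varepsilon=z=0$. We have proved (a).

Write a word of $C$ as $c=w\cup\{\beta_i:i\in I\}$ with $w\in D$. As $\omega(w)\leq W<k$, it always packs into $|I|+1$ bins: use one for $w$ and one for each $\beta_i$. This is the required number if $\omega(c)>|I|k$. The only other word with $I=\emptyset$ is the empty word, which needs no bin.

Suppose, then, that $I\neq\emptyset$ and $\omega(c)\leq|I|k$. This inequality says that $\omega(w)\leq\sum_{i\in I}t_i$. Moreover $\omega(c)\geq|I|k-W>(|I|-1)k$, so $\lceil\omega(c)/k\rceil=|I|$. No two of the $\beta_i$ fit into one bin. Hence $c$ packs into $|I|$ bins if and only if $w$ has an $I$-splitting. By Lemma \ref{lem:split}, the exceptions are precisely the words
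$$c_u=d_u\cup\{\beta_1,\beta_2\},\qquad u\text{ bad}.$$
They have weight $2k$ and pack into three bins. This proves (b) and (c), and with them Theorem \ref{thm:packing}.\qed

\section{Polytopes}\label{sec:polytopes}

\subsection{Simplices from Codes}

Let $C$ be a weighted code and $k\geq2$ a capacity.

\begin{definition}
An \emph{inflation} of $C$ replaces each coordinate $j$ by a block of new coordinates $p$. Each of them has a \emph{size} $a_p\in\{1,k\}$, and the sizes in the block add up to $2\omega(j)$. Coordinates of size $k$ are called \emph{heavy}. The inflation without heavy coordinates is called \emph{plain}.
\end{definition}

Let $N$ be the number of new coordinates. For $c\in C$, let $\hat c\in\{0,1\}^N$ be the indicator vector of the union of the blocks belonging to $c$. Modulo $2$, these vectors form a linear code $\hat C$, and $\langle a,\hat c\rangle=2\omega(c)$. Define
$$\Lambda=\{x\in\ZZ^N: x\bmod 2\in\hat C,\ \ \langle a,x\rangle\in2k\ZZ\},\qquad \deg x=\frac{\langle a,x\rangle}{2k}.$$
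The vectors $\nu_p=(2k/a_p)e_p$ have even entries, so they are elements of $\Lambda$ of degree one. Their convex hull $P$ is a lattice simplex, and
$$M(P)=\Lambda\cap\NN^N .$$

\begin{lemma}[Filling]\label{lem:fill}
Let $x\in M(P)$ have degree $r$, and let $c$ be the word with $x\equiv\hat c \pmod 2$. Assume that $x_p\leq1$ for every heavy coordinate $p$.
\begin{enumerate}
\item[(i)] We have $\omega(c)\leq rk$, with equality if and only if $x=\hat c$.
\item[(ii)] If $c$ packs into $r$ bins, then $x$ is not a hole.
\item[(iii)] If $x=\hat c$ and $c$ does not pack into $r$ bins, then $x$ is a hole.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=\hat c+2b$ with $b\in\NN^N$. The vector $b$ vanishes on the heavy coordinates, so the sum $|b|$ of its entries is $rk-\omega(c)$. This gives (i).

Let $c_1,\dots,c_r$ be a packing of $c$. The nonnegative integers $k-\omega(c_i)$ add up to $|b|$. We can therefore write $b=b_1+\dots+b_r$ with $b_i\in\NN^N$ and $|b_i|=k-\omega(c_i)$. Each $\hat c_i+2b_i$ is an element of $M(P)$ of degree one, and their sum is $x$. This gives (ii).

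If the $0/1$-vector $\hat c$ is a sum of $r$ elements of degree one, then the summands are $0/1$-vectors with disjoint supports. They are of the form $\hat c_i$ with $\omega(c_i)=k$, and the $c_i$ pack $c$. This gives (iii).
\end{proof}

\begin{example}
Take $C=\FF_2^3$, with all three weights equal to $2$, and $k=3$. The all-ones word has weight $6$ but needs three bins. Every other word $c$ packs into $\lceil\omega(c)/3\rceil$ bins. The plain inflation is therefore an $11$-dimensional simplex with exactly one hole.
\end{example}

From now on, $C$ and $k$ are those of Theorem \ref{thm:packing}.

\begin{proposition}\label{prop:atoms}
For any inflation of $C$, the atoms of $M(P)$ are the elements of degree one and the vectors $\hat c_u$ with $u$ bad. The latter have degree two. For the plain inflation, the vectors $\hat c_u$ are the only holes.
\end{proposition}

\begin{proof}
The vector $\hat c_u$ lies in $M(P)$ and has degree two, since $\omega(c_u)=2k$. It is a hole by Lemma \ref{lem:fill}(iii), and a hole of degree two is an atom.

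Let $x$ be a hole of degree $r$ with $x_p\leq1$ for all heavy $p$, and let $c$ be its word. By Lemma \ref{lem:fill}(i) and (ii), we have $r\geq\lceil\omega(c)/k\rceil$, and $c$ does not pack into $r$ bins. Theorem \ref{thm:packing} forces $c=c_u$ for a bad $u$, and $r=2$. Then $x=\hat c_u$ by Lemma \ref{lem:fill}(i). This proves the last assertion.

Finally, an atom $x$ of degree at least two is a hole. It satisfies $x_p\leq1$ for each heavy $p$, since otherwise we could subtract $\nu_p=2e_p$. So it is one of the $\hat c_u$.
\end{proof}

\begin{proof}[Proof of Hole Theorem]
We use the plain inflation, for which $N=6k$. In view of Proposition \ref{prop:atoms}, it only remains to write $P$ in standard coordinates.

By Gaussian elimination over $\FF_2$, we find a set $B\subset[N]$ and numbers $\eta_{qp}\in\{0,1\}$ such that $x\bmod2$ lies in $\hat C$ if and only if
$$\xi_q(x)=\frac12\Big(x_q-\sum_{p\in B}\eta_{qp}x_p\Big)\in\ZZ\qquad\text{for all }q\notin B .$$
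The forms $x_p$ for $p\in B$ and $\xi_q$ for $q\notin B$ identify the lattice $\Lambda_0=\{x:x\bmod2\in\hat C\}$ with $\ZZ^N$.

All words of $\hat C$ have an even number of ones. Hence $B\neq[N]$, and the form $\frac12\sum_px_p$ is integral on $\Lambda_0$. Expressed in the new coordinates, it has coefficient $1$ on every $\xi_q$. We may therefore substitute it for one of the $\xi_q$. The sublattice $\Lambda$ is defined by the condition that this form, which equals $k\deg$, is divisible by $k$. Writing $\pi$ for the other $N-1$ coordinates, we obtain an isomorphism
\begin{equation}\label{eq:coords}
(\pi,\deg)\colon\Lambda\longrightarrow\ZZ^{N-1}\times\ZZ .
\end{equation}
The entries of $\pi(\nu_p)=\pi(2ke_p)$ lie in $\{0,\pm k,2k\}$, and $2k\leq N-1$. All of this can be computed in polynomial time.
\end{proof}

\subsection{Proof of Complexity Theorem}

Membership in $\PiTwo$ is Proposition \ref{prop:upper}. For hardness, we reduce from Problem \ref{prob:qsat}.

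The simplex $P$ of the Hole Theorem has finitely many holes, so it is very ample. It is IDP if and only if $\psi$ has no bad assignment, and by Lemma \ref{lem:span} the same holds for normality. This proves the assertion about very ample simplices.

To obtain a reflexive simplex, we use the familiar device of realising a polytope as a face of a reflexive one (compare \cite{HM}). Here one further vertex is enough. Indeed, by Theorem \ref{thm:packing}(a), the all-ones vector $\one$ lies in $\Lambda$ and has degree three. Grade $\Lambda\oplus\ZZ$ by $\deg(x,j)=\deg x+j$, and consider the following two elements of degree one:
$$\alpha=(-\one,4),\qquad o=(0,1).$$
Let $R$ be the simplex with vertices $\alpha$ and $(\nu_p,0)$ for $p\in[N]$.

\begin{lemma}
The simplex $R$ is reflexive. If $\psi$ has no bad assignment, then $R$ is IDP. Otherwise, $R$ is neither normal nor very ample.
\end{lemma}

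\begin{proof}
Each of the $N+1$ integral forms $j$ and $4x_p+j$ is positive on one vertex of $R$ and vanishes on the others. These forms thus define the facets of $\cone(R)$. All of them equal $1$ at $o$, so $R$ is reflexive.

Let $(x,j)\in M(R)$, and write $j=4q+s$ with $q\in\NN$ and $0\leq s\leq3$. The inequalities $4x_p+j\geq0$ give $x_p+q\geq0$, since $x_p$ is an integer. Hence
$$(x,j)=(x+q\one,0)+q\alpha+so,\qquad x+q\one\in M(P).$$
It follows that $R$ is IDP if $P$ is. It also follows that the elements of $M(R)$ of degree one are $\alpha$, $o$, and the points $(x,0)$ with $x\in P\cap\Lambda$. By Lemma \ref{lem:span}, they generate $\Lambda\oplus\ZZ$.

Now let $u$ be bad. We claim that $(\hat c_u,0)+q\alpha$ is a hole of $R$ for every $q\in\NN$. If not, then
$$(\hat c_u,0)+q\alpha=(x,0)+q'\alpha+s'o,$$
where $q',s'\in\NN$ and $x$ is a sum of elements of $P\cap\Lambda$. The last coordinate shows that $q'\leq q$, and the others give $\hat c_u=x+(q-q')\one$. Since $\deg\hat c_u=2$ and $\deg\one=3$, we must have $q'=q$. Then $\hat c_u=x$ is not a hole of $P$, a contradiction.

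So $R$ has infinitely many holes, and they lie in the group generated by its lattice points.
\end{proof}

By \eqref{eq:coords}, the map $(x,j)\mapsto(\pi(x),j)$ identifies $R$ with a lattice simplex in $\RR^N$. The entries of $\pi(\one)$ have absolute value at most $N$, so the same is true of all vertex coordinates. An IDP polytope is normal and very ample. The lemma therefore reduces Problem \ref{prob:qsat} to each of the three properties for reflexive simplices.\qed

\subsection{Counting Hilbert Bases}

Subtraction allows us to count the atoms on which one or two prescribed coordinates are positive. Heavy coordinates let us single out the vectors $\hat c_u$ by a condition of this kind.

\begin{proof}[Proof of Counting Theorem]
Membership in $\ScoNP$ is shown in \cite{HJK}: minimal solutions have polynomial length, and a smaller nonzero solution certifies that a solution is not minimal.

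For hardness, choose the inflation with exactly two heavy coordinates $p_1,p_2$, lying in the blocks of $\beta_1,\beta_2$. This is possible because $2\omega(\beta_i)>k$, and both blocks then also contain coordinates of size one. Let $H$ be a parity check matrix of $\hat C$, viewed as an integer matrix with entries $0$ and $1$. Consider the system
\begin{equation*}
\mathcal{S}_\psi:\qquad Hx=2x',\qquad\langle a,x\rangle=2kx''
\end{equation*}
in vectors $x,x'$ and a scalar $x''$. Its size and its coefficients are polynomially bounded. Projection to $x$ is an isomorphism from its monoid of nonnegative integer solutions to $M(P)$. The difference of two comparable solutions is again a solution, so the Hilbert basis of $\mathcal S_\psi$ corresponds to the set of atoms.

An element of degree one with $x_{p_1},x_{p_2}\geq1$ would have to equal $e_{p_1}+e_{p_2}$. This vector is not constant modulo $2$ on the blocks, so it does not lie in $\Lambda$. On the other hand, every $\hat c_u$ is positive on both heavy coordinates. By Proposition \ref{prop:atoms}, the number of bad assignments is therefore the number of minimal solutions of $\mathcal S_\psi$ with $x_{p_1},x_{p_2}\geq1$.

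For a system $\mathcal S$ and one of its variables $x_p$, let $\mathcal S[p]$ be the system with the additional equation $x_p=0$. Its Hilbert basis consists of those elements of the Hilbert basis of $\mathcal S$ that vanish at $p$. Let $B(\mathcal S,p)$ be the set of the remaining elements. Then
$$F_0(\mathcal S,p)=\mathcal S[p],\qquad F_1(\mathcal S,p)=\mathcal S$$
is a strong subtractive reduction from $\#B$ to $\HILBERT$. Likewise,
$$F_0(\psi)=(\mathcal S_\psi[p_1],p_2),\qquad F_1(\psi)=(\mathcal S_\psi,p_2)$$
is a strong subtractive reduction from counting bad assignments to $\#B$. The chain of the two proves the theorem.
\end{proof}

\subsection{Half-Factorial Sets}

A finite abelian group is given as a direct sum of cyclic groups, and a subset $G_0=\{g_1,\dots,g_N\}$ as a list. The zero-sum sequences over $G_0$ form the monoid
$$\mathcal B(G_0)=\Big\{x\in\NN^N:\sum_px_pg_p=0\Big\},$$
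and the minimal zero-sum sequences are its atoms.

\begin{proof}[Proof of Half-Factoriality Theorem]
Membership in $\PiTwo$ is Proposition \ref{prop:upper}. For hardness, take the plain inflation, and let $H$ be a parity check matrix of $\hat C$ with $r$ rows and with columns $H_p$. Put
$$g_p=(H_p,1)\in(\ZZ/2)^r\oplus\ZZ/2k .$$
These elements are distinct, because two equal columns would give a word of $C$ of weight $1$. For $G_0=\{g_1,\dots,g_N\}$, we have $\mathcal B(G_0)=M(P)$.

If $\psi$ has no bad assignment, all atoms have degree one by Proposition \ref{prop:atoms}. Every factorisation of $x$ then has $\deg x$ factors. If $u$ is bad, then $2k\,\hat c_u$ is a sum of $2k$ copies of the atom $\hat c_u$. It is also the sum of the $4k$ atoms $\nu_p$ with $p$ in the support of $\hat c_u$. So $G_0$ is half-factorial if and only if no assignment is bad.
\end{proof}

Our simplices are built from large elementary abelian $2$-groups, whereas the families treated in \cite{BDS,BCJ,LTTZ} are governed by a single cyclic group. The construction above says nothing about that case, but we expect it to be no easier:

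\begin{conjecture}
Deciding IDP remains $\PiTwo$-complete for simplices, given in binary, whose vertices generate a subgroup of $\Lambda$ with cyclic quotient.
\end{conjecture}

\appendix

\section{Proof of membership in $\PiTwo$}

We use two known criteria.
\begin{itemize}
\item A lattice polytope $P\subset\RR^d$ is very ample if and only if, for each vertex $\nu$, every lattice point of $\cone(P-\nu)$ is a sum of vectors $x-\nu$ with $x\in P\cap\ZZ^d$ (see \cite{BDGM}).
\item A subset $G_0$ of a finite abelian group is half-factorial if and only if every atom $x$ of $\mathcal B(G_0)$ satisfies $\sum_px_p/\ord(g_p)=1$ (Skula, \'Sliwa and Zaks; see \cite[Section 6.7]{GH}).
\end{itemize}

\begin{proposition}\label{prop:upper}
IDP, normality and very ampleness of lattice polytopes, and half-factoriality of subsets of finite abelian groups, are in $\PiTwo$ when all numbers are written in binary.
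\end{proposition}

\begin{proof}
In each case, we describe the negative instances by a condition of the form $\exists\,\forall$. Membership in a cone with given generators is decided in polynomial time by linear programming. Let $P\subset\RR^d$ be placed at height one in $\ZZ^{d+1}$.

\emph{IDP.} We claim that $P$ has a hole if and only if there is an $x\in M(P)$ with $2\leq\deg x\leq d$ such that $x-x'\notin\cone(P)$ for all $x'\in M(P)$ of degree one. Such an $x$ is a hole. Conversely, no element of degree one can be subtracted from a hole $x$ of least degree without leaving the cone. By Carath\'eodory's theorem, $x$ is a nonnegative combination of $d+1$ vertices. All coefficients are less than one, as no vertex can be subtracted, and so $\deg x\leq d$. Both $x$ and $x'$ have polynomial length.

\emph{Normality.} Let $\Gamma$ be the group generated by the elements of $M(P)$ of degree one. The same argument applies to a hole of least degree in $\Gamma$, so we only have to add the requirement $x\in\Gamma$. The vertices generate a subgroup of $\ZZ^{d+1}$ whose index has polynomial length. Each further generator that enlarges the subgroup divides this index by at least two. Hence $\Gamma$ is generated by polynomially many lattice points of $P$. We guess these along with $x$, and check that $x$ is an integer combination of them using the Hermite normal form.

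\emph{Very ampleness.} Suppose that the first criterion fails at the vertex $\nu$. Choose a linear form that is positive on $\cone(P-\nu)\setminus\{0\}$, and a lattice point $x$ violating the criterion on which this form is least. Then $x\neq0$, and
$$x-(x'-\nu)\notin\cone(P-\nu)\qquad\text{for all lattice points }x'\neq\nu\text{ of }P .$$
As before, $x$ is a combination of $d$ generators of the cone with coefficients in $[0,1)$, so it has polynomial length. Conversely, any nonzero lattice point of the cone with the displayed property violates the criterion.

\emph{Half-factoriality.} An atom satisfies $x_p\leq\ord(g_p)$ for all $p$. By the second criterion, $G_0$ fails to be half-factorial if and only if there is a nonzero $x\in\mathcal B(G_0)$ within these bounds such that $\sum_px_p/\ord(g_p)\neq1$, and such that no vector $x'\neq0,x$ with $0\leq x'\leq x$ lies in $\mathcal B(G_0)$.
\end{proof}

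\end{document}
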